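# Exact phase boundary of the mixed spin-1/2 and spin-$S$ Ising model on the bathroom tile (4-8) lattice in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixed spin-1/2 and spin-$S$ Ising model on the bathroom tile (4-8) lattice, so far solved only in zero field, is studied for arbitrary spin, single-ion anisotropy and sub-lattice fields. It is mapped exactly onto a spin-1/2 ferromagnet in a uniform and a staggered field. We obtain a surface in closed form and prove that it contains every phase transition of the model. Two phases are shown to coexist on an open part of this surface. On a subset that extends to non-zero fields, the free energy, both sub-lattice magnetizations and the critical condition are found exactly. The ferrimagnet has at least $\lfloor S\rfloor$ exactly solvable critical points in a positive uniform field, whereas the ferromagnet has no transition in any non-zero uniform field.

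## 1. Introduction

Most exact knowledge of planar Ising models, beginning with Onsager's solution [1], concerns zero magnetic field. For a simple ferromagnet this is enough to draw the phase diagram, because the Lee–Yang theorem [2] excludes transitions in a field. Nothing comparable is available when the field competes with the exchange, and even the location of the transitions must then usually be approximated.

Mixed-spin Ising ferrimagnets are natural systems of this kind. The exchange holds the two sub-lattices antiparallel, the field tends to align them, and the single-ion anisotropy changes the effective length of the larger spin. This competition produces first-order transitions whose position is not fixed by any evident symmetry.

In zero field, the star-triangle transformation [3] solves the mixed spin-1/2 and spin-$S$ model on three-coordinated lattices. Gonçalves [4] treated the honeycomb lattice, and Strečka [5] obtained the critical condition and the magnetization on the bathroom tile lattice; further cases are reviewed in Ref. [6]. As far as we know, exact mixed-spin phase diagrams in a longitudinal field are available in the plane only for decorated lattices, where each spin-$S$ atom has two neighbors. The most recent example is the Lieb lattice, solved by Strečka and Karľová [7]. With three neighbors, the field generates a three-spin interaction and the usual mapping fails.

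The aim of this work is to extend the results of Ref. [5] to arbitrary fields. We replace each spin-$S$ atom by an auxiliary spin 1/2, using the classical decomposition of a binary cubic into two cubes. The closest antecedents of this step are Wu's mapping of the honeycomb eight-vertex model onto an Ising model in a field [8] and its application to triplet interactions [9]. In our case the effective fields on the two sub-lattices may have opposite signs, so the Lee–Yang theorem does not apply. We use instead a percolation argument, in the spirit of Häggström's work [10] on a conjecture of van den Berg and Steif [11] for the hard-core gas.

Section 2 derives the mapping and the phase boundary and contains the proofs of the general statements. Section 3 works out the consequences, chiefly for a uniform field. Section 4 describes extensions and what remains open.

## 2. Model and its exact solution

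We draw the 4-8 lattice by placing a square with corners $z\pm(\frac13,0)$, $z\pm(0,\frac13)$ around each $z\in\mathbb Z^2$ and linking the facing corners of neighboring squares. The lattice is bipartite, and a unit translation exchanges its sub-lattices $A$ and $B$, of $N$ sites each. The Hamiltonian is

$$
\mathcal H=-J\sum_{(i,l)}S_i^AS_l^B-D\sum_l(S_l^B)^2-h_A\sum_iS_i^A-h_B\sum_lS_l^B, \tag{1}
$$

where $S_i^A=\pm\frac12$, $S_l^B=-S,\dots,S$, $S\ge1$ and $J\neq0$. We write $\beta=1/(k_BT)$, $j=\beta|J|$, $\varepsilon=\operatorname{sgn}J$ and $\sigma_i=2\varepsilon S_i^A=\pm1$.

Share the Zeeman energy of each $A$-spin equally among its three neighbors, and sum over the $B$-spins. A $B$-site that has $k$ neighbors with $\sigma_i=+1$ then contributes the weight

$$
W_k=e^{\varepsilon\beta h_A(k-3/2)/3}\,V_k,\qquad k=0,1,2,3, \tag{2}
$$

where

$$
V_k=V\big(\beta h_B+(k-\tfrac32)j\big),\qquad V(\xi)=\sum_{m=-S}^{S}e^{\beta Dm^2+\xi m}. \tag{3}
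$$

The transformation that replaces the star-triangle relation is

$$
W_k=P\,a^k+Q\,b^{3-k},\qquad P,Q,a,b>0,\quad ab<1. \tag{4}
$$

To solve it, put

$$
\Delta_0=W_0W_2-W_1^2,\qquad \Delta_1=W_0W_3-W_1W_2,\qquad \Delta_2=W_1W_3-W_2^2 .
$$

Since $\ln V$ is strictly convex, $\Delta_0,\Delta_2>0$. Expanding the products gives

$$
\Delta_0W_{k+2}-\Delta_1W_{k+1}+\Delta_2W_k=0,\qquad k=0,1. \tag{5}
$$

The polynomial $\Delta_0y^2-\Delta_1y+\Delta_2$ is positive at $y=0$ and equals $-\Delta_0^2/W_0^2$ at $y=W_1/W_0$. Its roots, which we call $a$ and $1/b$, therefore satisfy $0<a<W_1/W_0<1/b$. Hence the equations (4) for $k=0,1$ have a positive solution $P,Q$, and (5) supplies the equations for $k=2,3$. Conversely, any representation (4) gives a recurrence of the form (5), whose coefficients are unique up to a factor because $\Delta_0\ne0$. So (4) has exactly one solution:

$$
a=\frac{2\Delta_2}{\Gamma},\qquad b=\frac{2\Delta_0}{\Gamma},\qquad
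P=\frac{W_0-bW_1}{1-ab},\qquad Q=\frac{W_3-aW_2}{1-ab}, \tag{6}
$$

with $\Gamma=\Delta_1+\sqrt{\Delta_1^2-4\Delta_0\Delta_2}$. It also follows from (4) that $b<W_2/W_3$.

We read the two terms in (4) as the states $\sigma_l=-1$ and $\sigma_l=+1$ of an auxiliary spin on the $B$-site. This gives

$$
\mathcal Z=C^N\sum_{\{\sigma\}}\exp\Big[K\sum_{(i,l)}\sigma_i\sigma_l+(u+g)\sum_{i\in A}\sigma_i+(u-g)\sum_{l\in B}\sigma_l\Big], \tag{7}
$$

where

$$
K=-\tfrac14\ln(ab),\qquad u=\tfrac14\ln\frac QP,\qquad u+g=\tfrac34\ln\frac ab,\qquad C=(PQ)^{1/2}(ab)^{3/4}. \tag{8}
$$

Thus the model is always equivalent to a spin-1/2 ferromagnet ($K>0$) on the same lattice, with a uniform field $u$ and a staggered field $g$. In both models the $B$-spins are independent once the $A$-spins are given, and the $A$-spins have the same weights (2). The Gibbs states of the two models are therefore in one-to-one correspondence.

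Both effective fields vanish when $P=Q$ and $a=b$. By the uniqueness of (4), this happens exactly when

$$
W_0=W_3,\qquad W_1=W_2. \tag{9}
$$

We call (9) the *solvable set*. On this set,

$$
R\equiv\frac{W_0}{W_1}=2\cosh2K-1,\qquad 
\lim_{N\to\infty}\frac{\ln\mathcal Z}{N}=\ln\frac{W_0}{2\cosh3K}+2\psi(K), \tag{10}
$$

where $\psi$ is the known logarithm of the partition function per site of the zero-field spin-1/2 model [12].

The magnetizations on the solvable set follow from the known spontaneous magnetization $m_0(K)=\langle\sigma\rangle$ [13] and the mean bond correlation $c_0=\frac23\psi'(K)$. Let $p_k$ be the probability that a $B$-site has $k$ plus neighbors, and put $t_1=\tanh K$, $t_3=\tanh3K$. Averaging over the three neighbors, and over the auxiliary spin given those neighbors, we get

$$
c_0=t_3(p_3+p_0)+\tfrac13t_1(p_2+p_1),
$$

$$
\pm m_0=(p_3-p_0)+\tfrac13(p_2-p_1)=t_3(p_3-p_0)+t_1(p_2-p_1).
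$$

Together with $\sum_kp_k=1$, these equations determine the $p_k$. Moreover $m_B=\sum_kp_kF_k$, where $F_k=V'/V$ is evaluated at $\beta h_B+(k-\frac32)j$. The two phases therefore have $m_A=\pm\varepsilon m_0/2$ and

$$
m_B=\frac{(3c_0-t_1)(F_3+F_0)+3(t_3-c_0)(F_2+F_1)}{2(3t_3-t_1)}
\pm m_0\,\frac{(3t_1-1)(F_3-F_0)+3(1-t_3)(F_2-F_1)}{2(3t_1-t_3)}. \tag{11}
$$

We now return to arbitrary parameters. The field $h_A$ multiplies $W_k$ by $\lambda^{k-3/2}$, with $\lambda=e^{\varepsilon\beta h_A/3}$. It therefore multiplies $(a,b,P,Q)$ by $(\lambda,\lambda^{-1},\lambda^{-3/2},\lambda^{3/2})$. Consequently $K$ is independent of $h_A$, and $u=\varepsilon\beta(h_A-h_A^*)/4$ with

$$
\boxed{\;h_A^*(T,D,h_B)=\varepsilon k_BT\,\ln\frac{\Gamma^\circ V_0-2\Delta_0^\circ V_1}{\Gamma^\circ V_3-2\Delta_2^\circ V_2}\;} \tag{12}
$$

where a circle means that the $V_k$ are used in place of the $W_k$.

Equation (12) is the exact phase boundary in the following sense. Let $\Lambda_n(x)$ be the ball of graph radius $n$ around a site $x$. We call the model *mixing* if the difference between the values of $\langle\sigma_x\rangle$ in $\Lambda_n(x)$ under plus and minus boundary conditions decays exponentially in $n$. By the FKG inequality [14], mixing implies a unique Gibbs state and exponential decay of connected correlations. Let $K_c$ be the zero-field critical coupling, so that $m_0(K)>0$ exactly for $K>K_c$. For all $S$, $D$, $h_B$ and $T>0$ we prove:

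**(A)** If $h_A\ne h_A^*$, the model is mixing and its free energy is infinitely differentiable in all parameters.

**(B)** At $h_A=h_A^*$ the jump of $m_A$ is at most $m_0(K)$. In particular, the Gibbs state is unique if $K\le K_c$.

**(C)** If $h_A=h_A^*$ and $a+b\ge1$, the model is mixing.

**(D)** For every $w_1\in(0,e^{-2K_c})$ there is a $\delta>0$ with the following property. If $h_A=h_A^*$, $\max(a,b)\le w_1$ and $|a-b|\le\delta$, then two phases coexist, and $m_A$ jumps as $h_A$ crosses $h_A^*$.

*Preliminaries.* Fix $K$ and $g$, and let $\mu_u^\pm$ be the plus and minus states of the model (7). They satisfy the FKG inequality and are ergodic under the translations that preserve the sub-lattices [14]. We need three facts about them.

(i) Exchanging the sub-lattices and reversing all spins maps $\mu_u^-$ to $\mu_{-u}^+$, with the same $g$. This is immediate from (7).

(ii) If $u'<u$, then $\mu_u^-$ stochastically dominates $\mu_{u'}^+$. Indeed, the pressure is convex in $u$, so it is differentiable at some $u''\in(u',u)$. At that point the two states have the same mean magnetization and, being ordered, coincide. Hence $\mu^+_{u'}\preceq\mu^+_{u''}=\mu^-_{u''}\preceq\mu^-_u$.

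(iii) Neither state contains infinite clusters of both signs. We use Sheffield's theorem [15], in the form of Theorem 1.5 of Ref. [16]: under a translation-invariant FKG bond measure on a doubly periodic planar graph, the configuration and its dual cannot both have a unique infinite component almost surely.

To apply it, declare a bond open if both its ends are plus. This bond measure is FKG, and its infinite components are the infinite plus clusters. The infinite dual components correspond to the infinite clusters of minus sites, where sites on a common face count as adjacent. The spin measure is ergodic and its single-site conditional probabilities are bounded away from 0 and 1. By the Burton–Keane theorem [17], there is thus at most one infinite cluster of each kind. Infinite clusters of both signs would contradict Sheffield's theorem.

*Proof of (A).* By (i) we may take $u>0$. Suppose that $\mu_u^-$ has an infinite minus cluster. Then $\mu_{-u}^+$ has an infinite plus cluster by (i), and so does $\mu_u^-$ by (ii). This contradicts (iii). Hence minus spins do not percolate in $\mu_u^-$ for any $u>0$.

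Let $\mathcal E_n$ be the event that a path of minus spins leads from $x$ to distance $n$. Let $\theta_n^x(u)$ be its probability in $\Lambda_{2n}(x)$ with minus boundary condition. By lattice symmetry, it depends on $x$ only through the sub-lattice. Put

$$
f_0=1,\qquad f_n=\theta_n^A+\theta_n^B,\qquad \Sigma_n=\sum_{m<n}f_m .
$$

The absence of percolation gives $f_n(u)\to0$ for every $u>0$.

To obtain a rate we follow the method of Duminil-Copin, Raoufi and Tassion [16]. Let $\chi_v$ be the indicator of $\sigma_v=-1$. The law of the $\chi_v$ is monotonic, and $\mathcal E_n$ is increasing in them. Theorem 1.1 of Ref. [16] then states that

$$
\theta_n^x(1-\theta_n^x)\le\sum_v\pi_v\operatorname{Cov}(1_{\mathcal E_n},\chi_v) \tag{13}
$$

for any algorithm that decides $\mathcal E_n$ by inspecting spins one at a time. Here $\pi_v$ is the probability that $v$ is inspected.

For $1\le k\le n$, use the algorithm that explores, inside $\Lambda_n(x)$, the minus clusters meeting the sphere of radius $k$ around $x$. A site off this sphere is inspected only if one of its three neighbors, say $v'\in\Lambda_n(x)$, is joined to the sphere by a minus path. With $m=\lfloor|k-\operatorname{dist}(x,v')|/2\rfloor$ we have $\Lambda_{2m}(v')\subset\Lambda_{2n}(x)$. By monotonicity in the boundary condition, such a path has probability at most $f_m$. Each $m$ arises from at most four values of $k$, so the sum of $\pi_v$ over the $n$ algorithms is at most $1+12\Sigma_n\le13\Sigma_n$.

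The covariances in (13) are non-negative and their sum is $-\frac12\,d\theta_n^x/du$. Also, $1-\theta_n^x$ is at least the probability of $\sigma_x=+1$, which is bounded below. Summing (13) over $k$ and over the two sub-lattices gives

$$
-\frac{df_n}{du}\ge c\,\frac{n}{\Sigma_n}f_n \qquad (u>0) \tag{14}
$$

with some $c>0$.

Lemma 3.1 of Ref. [16] concerns a convergent, uniformly bounded sequence of increasing functions on an interval, with $f_n'(s)\ge nf_n(s)/\Sigma_n(s)$. It provides a threshold $s_1$ such that $f_n(s)$ decays exponentially for $s<s_1$, while $\lim f_n(s)\ge s-s_1$ for $s>s_1$. We apply it with $s=\text{const}-cu$ on compact intervals of positive $u$. Since the limit is zero throughout, $f_n(u)$ decays exponentially for every $u>0$.

Now take the minus boundary condition on $\Lambda_{2n}(x)$, and condition on the minus cluster attached to the boundary. Its neighbors are plus. If $x$ is outside this cluster, the conditional mean of $\sigma_x$ is therefore at least its mean under the plus boundary condition. Hence

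$$
0\le\langle\sigma_x\rangle^+_{\Lambda_{2n}(x)}-\langle\sigma_x\rangle^-_{\Lambda_{2n}(x)}\le2\theta_n^x ,
$$

and the model is mixing.

This bound is locally uniform in the parameters. Indeed, by Holley's criterion, the measure at $(K',u',g')$ dominates the measure at $(K,u/2,g)$ whenever $3|K'-K|+|u'-u|+|g'-g|\le u/2$. For a local observable $O$, the differences $d_n=\langle O\rangle^+_{\Lambda_{n+1}}-\langle O\rangle^+_{\Lambda_n}$ are thus uniformly exponentially small on a ball of parameters. Their derivatives of order $r$ are $O(n^{2r})$. The interpolation inequality $\|d_n\|_{C^r}^2\le\text{const}\,\|d_n\|_{C^0}\|d_n\|_{C^{2r}}$ then shows that $\sum_nd_n$ converges in every $C^r$. The first derivatives of the free energy are local averages, and the parameters (8) are analytic in those of (1). This proves (A).

*Proof of (B).* Ding, Song and Sun proved that, in an Ising ferromagnet with arbitrary site-dependent fields, the difference of $\langle\sigma_x\rangle$ between plus and minus boundary conditions is at most its zero-field value (Theorem 1.1 of Ref. [18]). In infinite volume this value is $2m_0(K)$. Since $S_i^A=\varepsilon\sigma_i/2$, (B) follows.

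*Proof of (C).* When $P=Q$, the model (7) is given, up to a constant, by bond weights alone. A bond has weight $a$ for $(\sigma_A,\sigma_B)=(+,-)$, weight $b$ for $(-,+)$, and weight 1 for equal spins. Reversing all spins exchanges $a$ and $b$, so assume $a\ge b$.

Weitz's theorem [19] equates the marginal at $x$ with the root marginal on the tree of self-avoiding walks from $x$. Leaves that close a cycle are pinned independently of the boundary condition. On this tree, let $r$ be the odds of $+$ at an $A$-site, or of $-$ at a $B$-site, computed in the subtree below that site. Then

$$
r=\prod_{\text{children }i}\frac{ar_i+1}{r_i+b}.
$$

Each factor lies in $[a,1/b]$. Every unpinned vertex other than the root has two children, and hence has $r\ge a^2$. The derivative of the logarithm of a factor with respect to $\ln r_i$ has modulus $G(r_i)$, where

$$
G(r)=\frac{(1-ab)\,r}{(ar+1)(r+b)} .
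$$

A boundary at distance $n$ thus changes the root odds by $O((2\gamma)^n)$, where $\gamma=\sup_{r\ge a^2}G(r)$. It suffices to show that $\gamma<\frac12$.

The function $G$ attains its maximum $(1-\sqrt{ab})/(1+\sqrt{ab})$ at $r=\sqrt{b/a}$ and decreases afterwards. This settles the case $ab>\frac19$. If $ab\le\frac19$, then $a\ge\frac12$ gives $b\le\frac29$ and $a\ge\frac79$. Hence $a^5>b$, and

$$
\gamma=G(a^2)=\frac{a^2}{1+a^3}\cdot\frac{1-ab}{a^2+b}.
$$

For $a\ge1$ this is less than $1/(1+a^3)\le\frac12$. For $a<1$ the first factor is less than $\frac12$. The second is at most 1, because $(1-ab)-(a^2+b)=(1+a)(1-a-b)\le0$. This proves (C).

*Proof of (D).* Take an even integer $L$ and a torus of side $4LM$. A *block* is a square $z+[-L,L]^2$ with $z\in L\mathbb Z^2$. Call a block *good* if each of its upper, lower, left and right halves is crossed lengthwise by a path of equal spins, and *bad* otherwise. The centers modulo $2L$ divide the blocks into four classes, each of which tiles the torus with $4M^2$ blocks.

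The horizontal and vertical lines through $\mathbb Z^2$ are mirror lines that preserve the sub-lattices. They pass through sites, and no bond crosses them. The torus measure is therefore reflection positive. By the chessboard estimate [20], any $r$ blocks of one class are all bad with probability at most $\zeta^r$, where

$$
\zeta=\operatorname{Prob}(\text{all blocks of the class are bad})^{1/(4M^2)} .
$$

We bound $\zeta$ by comparison with zero field. Let $\Xi(a,b)$ be the partition function with the bond weights used in the proof of (C), and put $w=\max(a,b)$, $w_0=\sqrt{ab}$. Replacing both $a$ and $b$ by $w$ cannot lower the weight of any configuration. Pairing each configuration with its reverse gives $\Xi(a,b)\ge\Xi(w_0,w_0)$. The torus has $n_b=96L^2M^2$ bonds, and the high-temperature expansion shows that $\Xi(w,w)/(1+w)^{n_b}$ decreases with $w\in(0,1)$. Hence

$$
\frac{\Xi(w,w)}{\Xi(a,b)}\le\Big(\frac{1+w}{1+w_0}\Big)^{n_b}\le e^{n_b\delta}.
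$$

Every event is thus at most $e^{n_b\delta}$ times as likely as in the zero-field model with $e^{-2K}=w$.

In the random-cluster representation [21] of that model, a bad block has a half with no open lengthwise crossing. Select $M^2$ blocks of the class at spacing $4L$, and surround them by non-overlapping concentric boxes of side $4L$. Given the bonds outside a box, the measure inside dominates the free random-cluster measure with $e^{-2K}=w_1$. So all the selected blocks are bad with probability at most $q_L^{M^2}$, where $q_L$ is the probability of a missing crossing in this free measure.

A missing crossing forces a dual-open path of diameter at least $L-2$, at a distance of order $L$ from the boundary of the box. Since $w_1<e^{-2K_c}$, the dual model is subcritical, and its connection probabilities decay exponentially even with wired boundary conditions (Theorems 1.4 and 1.2 of Ref. [16]). Therefore $q_L\to0$ as $L\to\infty$. Altogether,

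$$
\zeta\le e^{24L^2\delta}\,q_L^{1/4}.
$$

Taking $\delta=L^{-2}$ and $L$ large makes $\zeta$ as small as we wish, uniformly in $M$.

Among any $r$ blocks, at least $r/4$ belong to one class, so they are all bad with probability at most $\zeta^{r/4}$. Peierls counting of circuits of bad blocks now shows that any limit of the torus measures contains, with positive probability, an infinite chain of good blocks with neighboring centers. Neighboring blocks share a half, so their crossings intersect and form an infinite cluster of one sign.

If the Gibbs state were unique, ergodicity and (i) would give it infinite clusters of both signs, contradicting (iii). Hence $\mu_0^+\ne\mu_0^-$. These states are ordered and are determined by their $A$-marginals, so they have different values of $m_A$. They are the limits of the unique state as $u\to0^\pm$. This proves (D).

Finally, we give the critical condition on the solvable set. The critical coupling [12] satisfies $2\cosh2K_c=1+\sqrt{5+4\sqrt2}$. By (10), the $A$-spins have exactly the correlations of the critical zero-field Ising model whenever

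$$
W_0=W_3=R_cW_1=R_cW_2,\qquad R_c=\sqrt{5+4\sqrt2}. \tag{15}
$$

For $h_A=h_B=0$ the equalities (9) hold identically. Equation (15) then reduces to the critical condition of Ref. [5], whose right-hand side simplifies to $R_c$.

## 3. Results and Discussion

In zero field the ferromagnet and the ferrimagnet have the same phase diagram, but in a field they differ. Take first $J>0$ and $h_A,h_B\ge0$, not both zero. Since $V$ is even and strictly increasing in $|\xi|$, we have $W_3>W_0$ and $W_2>W_1$. If $P\ne Q$, the model is mixing by (A). If $P=Q$, then (4) gives

$$
W_3-W_0=P(a^3-b^3),\qquad W_2-W_1=P(a-b)(a+b-1).
$$

Hence $a+b>1$, and the model is mixing by (C). Negative fields follow by spin reversal. Thus *the ferromagnet has a unique Gibbs state and a finite correlation length in every non-zero uniform field, for all $S$, $D$ and $T>0$.* This includes strong easy-plane anisotropy, where the single-ion weights lack the Lee–Yang property.

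We turn to the ferrimagnet ($J<0$) in a uniform field $h_A=h_B=h>0$, beginning with the ground state. Let $n$ be one of the $\lfloor S\rfloor$ values $S,S-1,\dots$ that are at least 1, and suppose that

$$
3(n-1)|J|<h<3n|J|. \tag{16}
$$

As $T\to0$, $k_BT\ln W_k$ tends to $\omega(k-\frac32)$, where

$$
\omega(s)=\max_m\big[Dm^2+(h+s|J|)m-hs/3\big]
$$

is convex in $s$. For $D$ near $-\frac32|J|$, the maximum is attained only at $m=n$ when $s=\frac32$, and only at $m=n-1$ when $s=-\frac32$. Therefore

$$
\omega(\tfrac32)-\omega(-\tfrac32)=(2n-1)\big(D+\tfrac32|J|\big). \tag{17}
$$

At $D=-\frac32|J|$ the two end values agree, and the slope at $s=\frac32$ is $n|J|-h/3>0$. Convexity then puts both values $\omega(\pm\frac12)$ strictly below the end values. So this is the boundary between the ground states $(S^A,S^B)=(-\frac12,n)$ and $(\frac12,n-1)$.

The boundary survives at positive temperature. Uniformly for $D$ near $-\frac32|J|$, both $a<W_1/W_0$ and $b<W_2/W_3$ tend to zero with $T$, and (6) gives $Q/P=(W_3/W_0)(1+o(1))$. By (17), $P=Q$ at some value of $D$ that tends to $-\frac32|J|$, and (D) applies there. Hence *each of the $\lfloor S\rfloor$ intervals (16) is the foot of a wall of first-order transitions, with the exact equation $h=h_A^*(T,D,h)$.* The two ground states have the same total moment, so at low temperature the transition shows mainly in the sub-lattice magnetizations.

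Next we locate exact critical points in non-zero fields. For $S=1$ the whole solvable set can be written in closed form, for independent fields and either sign of $J$. Put $\kappa=j/2$, $y=\beta h_B$, $t=-\varepsilon\beta h_A/6$ and $\varphi=e^{-\beta D}/2$. Condition (9), with $W_0/W_1=R>1$, says that for some $\rho>0$

$$
\sinh y\sinh\kappa=\rho\sinh t,\qquad \sinh y\sinh3\kappa=\rho R\sinh3t,
$$

$$
\varphi+\cosh y\cosh\kappa=\rho\cosh t,\qquad \varphi+\cosh y\cosh3\kappa=\rho R\cosh3t .
$$

Either $y=t=0$, which is the case solved in Ref. [5], or $y$ and $t$ are non-zero and have the same sign. In the second case let $Y=4\cosh^2(\beta J/2)$. The ratio of the first two equations gives $4R\cosh^2t=Y+R-1$. The other two then become

$$
\cosh y\cosh\kappa=\rho\cosh t\;\frac{Y-2R-2}{Y-4},\qquad \varphi=2\rho\cosh t\;\frac{R-1}{Y-4}.
$$

The identity $\cosh^2y-\sinh^2y=1$ fixes

$$
\rho^2=\frac{RY(Y-4)^2}{4(R-1)\,[(R+1)^2-Y]} .
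$$

Substituting, we obtain

$$
\begin{aligned}
\sinh^2\frac{\beta h_A}{6}&=\frac{Y-3R-1}{4R},\\[2pt]
\sinh^2\beta h_B&=\frac{Y(Y-4)(Y-3R-1)}{4(R-1)\,[(R+1)^2-Y]},\\[2pt]
e^{-2\beta D}&=\frac{(R-1)\,Y\,(Y+R-1)}{(R+1)^2-Y},
\end{aligned} \tag{18}
$$

with $3R+1<Y<(R+1)^2$ and $Jh_Ah_B<0$. In this range $Y>2R+2$, so every step can be reversed.

For $R>R_c$, Eqs. (18) describe first-order transitions with the exact magnetizations (11). For $R=R_c$ they give a pair of critical lines in non-zero field, related by spin reversal, which branch off the zero-field critical line at $Y=3R_c+1$.

For $J<0$ these lines pass through a uniform field. Indeed, the ratio $\sinh^2\beta h_B/\sinh^2\beta h_A$ tends to $(3R_c+1)/[12(R_c-1)]<1$ at the lower end of the range of $Y$, and it diverges at the upper end. It equals 1 when

$$
R_c^6\,Y(Y-4)=(R_c-1)\big[(R_c+1)^2-Y\big](Y+R_c-1)(Y-1)^2(Y-2R_c-1)^2. \tag{19}
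$$

The root with $(R_c+1)^2-Y\approx0.2110$ gives the critical point

$$
k_BT/|J|\approx0.361,\qquad h/|J|\approx1.488,\qquad D/|J|\approx-1.494 .
$$

Such points exist for every spin. Let $J<0$, $h_A=h_B=h$, and let $n$ be as in (16). We show that *for every $R\ge3$ the equations $W_0=W_3=RW_1=RW_2$ have a solution with*

$$
\beta|J|\ge2.2,\qquad \big|D+\tfrac32|J|\big|\le\tfrac15k_BT,\qquad \big|h-(2n-1)|D|\big|\le\tfrac12k_BT. \tag{20}
$$

Put $\nu=n-\frac12$, $d=-\beta D=\frac32j+\alpha$ and $\beta h=2\nu d+\eta$. Then (20) reads $j\ge2.2$, $|\alpha|\le\frac15$, $|\eta|\le\frac12$. Shifting the summation index in (3) by $\nu$ and separating the terms $m=n-1,n$ gives

$$
\ln V(2\nu d+\xi)=\text{const}+\nu\xi+\ln\cosh(\xi/2)+E(\xi),
$$

where the constant is independent of $\xi$ and, for $|\xi|<2d$,

$$
0\le E(\xi)\le\sum_{p\ge1}e^{-dp(p+1)+p|\xi|}\le\frac1{e^{2d-|\xi|}-1}.
$$

At $\xi=\eta\pm\frac32j$ we have $2d-|\xi|\ge2.4$, so $E<0.1$. At $\xi=\eta\pm\frac12j$ we have $2d-|\xi|\ge4.6$, so $E<0.011$. We need a common zero of

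$$
G_1=\ln\frac{W_3}{W_0},\qquad G_2=\ln\frac{W_3}{W_0}-3\ln\frac{W_2}{W_1},\qquad G_3=\frac12\ln\frac{W_0W_3}{W_1W_2}-\ln R .
$$

Inserting the expansion of $\ln V$ into (2) gives

$$
G_1=-2\nu\alpha+\ln\frac{1+e^{-3j/2-\eta}}{1+e^{-3j/2+\eta}}+E_1,
$$

$$
G_2=2\operatorname{artanh}\!\big(\tanh\tfrac\eta2\tanh\tfrac{3j}4\big)-6\operatorname{artanh}\!\big(\tanh\tfrac\eta2\tanh\tfrac j4\big)+E_2,
$$

$$
G_3=\frac12\ln\frac{\cosh\eta+\cosh(3j/2)}{\cosh\eta+\cosh(j/2)}-\ln R+E_3,
$$

with $|E_1|<0.1$, $|E_2|<0.14$ and $|E_3|<0.1$. Each function changes sign between one pair of opposite faces of a box in the variables $(\alpha,\eta,j)$:

- The logarithm in $G_1$ has modulus at most $e^{-2.8}<0.07$, and $2\nu\ge1$. Hence $G_1<0$ at $\alpha=\frac15$ and $G_1>0$ at $\alpha=-\frac15$.
- At $\eta=\frac12$, the first term of $G_2$ is at most $\frac12$, while the subtracted term is at least $6\tanh(0.25)\tanh(0.55)>0.73$. Hence $G_2<0$ there. Both terms are odd in $\eta$, so $G_2>0$ at $\eta=-\frac12$.
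- At $j=2.2$, the first term of $G_3$ is at most $\ln(2\cosh1.1-1)<0.86$, while $\ln R>1$. Hence $G_3<0$ there. As $j\to\infty$, $G_3\to+\infty$ uniformly in $\alpha$ and $\eta$.

By the Poincaré–Miranda theorem [22], three continuous functions with these sign changes have a common zero in the box. This proves the claim.

The solutions for different $n$ are distinct, since (20) puts $h/|D|$ within $\frac16$ of $2n-1$. Taking $R=R_c\approx3.26$ therefore yields *at least $\lfloor S\rfloor$ exact Ising critical points in a positive uniform field.* Every $R>R_c$ yields at least as many first-order points, at which (10) and (11) give the free energy and both magnetizations.

## 4. Concluding Remarks

We have extended the exact treatment of the mixed-spin 4-8 lattice from zero field to arbitrary sub-lattice fields. Every phase transition lies on the surface (12), where the model has a hidden symmetry that exchanges the $A$-spins with the auxiliary spins. The surface contains the solvable set (9), and the solution of Ref. [5] is the zero-field part of that set.

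The proofs of (A)–(C) use only that the lattice is planar, doubly periodic, bipartite, three-coordinated and vertex-transitive. These statements therefore hold, with the same formula (12), on the honeycomb and square-hexagon-dodecagon lattices. Equations (18) and (20) do not depend on the lattice either. In particular, the honeycomb ferrimagnet, for which $R_c=3$, also has at least $\lfloor S\rfloor$ exact critical points in a positive uniform field. Our proof of (D) uses the mirror lines of the 4-8 lattice.

What remains open is the full rim of the coexistence region inside the surface (12). We have found it exactly where $a=b$, and elsewhere we have only the bounds (B)–(D). On the surface, reversing one sub-lattice turns (7) into the spin-1/2 antiferromagnet in the uniform field $g$. For all $S$ and $D$, the rim is thus the preimage under (8) of the Néel boundary of this single model, for which no closed form is known.

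## References

[1] L. Onsager, Phys. Rev. 65 (1944) 117.

[2] T.D. Lee, C.N. Yang, Phys. Rev. 87 (1952) 410.

[3] M.E. Fisher, Phys. Rev. 113 (1959) 969.

[4] L.L. Gonçalves, Phys. Scr. 32 (1985) 248.

[5] J. Strečka, Physica A 360 (2006) 379; arXiv:cond-mat/0505638.

[6] J. Strečka, M. Jaščur, Acta Phys. Slovaca 65 (2015) 235; arXiv:1511.03031.

[7] J. Strečka, K. Karľová, arXiv:2607.11661 (2026).

[8] F.Y. Wu, J. Math. Phys. 15 (1974) 687.

[9] X.N. Wu, F.Y. Wu, J. Phys. A 22 (1989) L1031.

[10] O. Häggström, Ark. Mat. 35 (1997) 171.

[11] J. van den Berg, J.E. Steif, Stochastic Process. Appl. 49 (1994) 179.

[12] T. Utiyama, Prog. Theor. Phys. 6 (1951) 907.

[13] K.Y. Lin, C.H. Kao, T.L. Chen, Phys. Lett. A 121 (1987) 443; R.J. Baxter, T.C. Choy, J. Phys. A 21 (1988) 2143.

[14] S. Friedli, Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press, 2017.

[15] S. Sheffield, *Random Surfaces*, Astérisque 304 (2005).

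[16] H. Duminil-Copin, A. Raoufi, V. Tassion, Ann. of Math. 189 (2019) 75; numbering as in arXiv:1705.03104.

[17] R.M. Burton, M. Keane, Commun. Math. Phys. 121 (1989) 501.

[18] J. Ding, J. Song, R. Sun, Probab. Theory Relat. Fields 186 (2023) 477; arXiv:2107.09243.

[19] D. Weitz, in: Proc. 38th ACM Symposium on Theory of Computing, 2006, p. 140.

[20] J. Fröhlich, R. Israel, E.H. Lieb, B. Simon, Commun. Math. Phys. 62 (1978) 1; see also Chapter 10 of Ref. [14].

[21] G. Grimmett, *The Random-Cluster Model*, Springer, 2006.

[22] W. Kulpa, Amer. Math. Monthly 104 (1997) 545.
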